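# Background Risk and the Higher Orders of Multidimensional Dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a stochastic order on random vectors that is defined by restricting the derivatives of a utility function, such as the convex order or the supermodular order. When can independent background risk make one risk dominate another? Which statistics respect the order and add across independent risks? In several dimensions, the answers were known only for first-order dominance. I answer both questions for every such order, for risks with finite exponential moments. An explicit family of exponential tests decides the first up to closure, and mixtures of these tests answer the second. For the convex order the criterion is exact. It implies that dominance of all one-dimensional projections can always be upgraded to multivariate dominance by adding background risk.

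## 1 Introduction

In this paper, I determine what independent background risk does to the standard orders on random vectors. Most of these orders are built in the same way: one restricts some derivatives of a utility function and asks every utility obeying the restriction to agree. Restricting the gradient gives first-order dominance. Restricting the Hessian gives the convex order, and restricting only the cross-partials gives the supermodular order. Higher derivatives give prudence, temperance, and their multivariate relatives.

On the line, such an order can be checked by integrating distribution functions. In more dimensions the obvious substitutes fail. Let three people share a pie. Under $X$, two of them, chosen at random, split it equally. Under $Y$, a fair coin is tossed. On heads all three split it equally, and on tails one of them, chosen at random, takes everything. Every linear function of the shares is riskier under $Y$.[^1] Yet $Y$ is not a mean-preserving spread of $X$. The smallest share is a concave function, and its expectation is $0$ under $X$ and $1/6$ under $Y$.

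[^1]: If the centered function takes the values $a_1,a_2,a_3$ at the three extreme allocations, then $\sum a_i=0$, and the comparison reduces to $\sum(-a_i-2r)_+\le\sum(a_i-r)_+$ for $r\ge0$.

Now add the same independent risk to both sides. Some objections to a ranking disappear, and others survive whatever is added. Which survive? And which statistics respect the order while adding across independent risks? Whitmeyer (2026a) showed, for first-order dominance, how an answer to the first question yields an answer to the second. He summarizes a risk by a profile of exponential tests, uses background risk to show that every monotone additive statistic is monotone in the profile, and concludes that the statistic is a mixture of the tests.

I carry out that program for every order defined by derivatives. The right tests are the utilities whose *restricted derivatives* are exponential. Theorem 3.1 says that passing them strictly is enough for some background risk to produce dominance. Theorem 3.2 says that their mixtures are the only monotone additive statistics, apart from statistics that the order cannot see. When heavier tails are allowed, only finitely many cumulants remain.

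I then give two applications. For mean-preserving spreads, I obtain a necessary and sufficient condition with no genericity assumption. It shows that background risk resolves the pie example and every example like it. I also prove a large-sample theorem for bounded risks. For interdependence, I show that background risk closes the gap between concordance and supermodular dominance whenever all the bivariate margins differ.

The results have limits. Outside the convex order, pairs that tie on some test are handled only up to closure, and the background risk I construct is unbounded. I give no bound on its size.

**Roadmap.** §2 defines the orders and the tests, and §3 states the main theorems. §4 treats unanimity and heavier tails. §5 contains the applications. Proofs are in Appendix A.

### 1.1 Related literature

The orders studied here are surveyed by Müller and Stoyan (2002). See Eeckhoudt, Rey and Schlesinger (2007) for higher cross-derivatives and Meyer and Strulovici (2012) for interdependence. Two natural reductions are known to fail. Convex dominance of projections does not imply convex dominance (Elton and Hill, 1992), and the pie is a standard example of this. Concordance does not imply supermodular dominance (Joe, 1990; Müller and Scarsini, 2000).

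On the line, Pomatto, Strack and Tamuz (2020) show that a ranking of means, or of variances, becomes first- or second-order dominance after suitable noise is added. Mu, Pomatto, Strack and Tamuz (2024) classify the additive statistics that respect first-order dominance, and Fritz, Mu and Tamuz (2019) treat heavy tails. Whitmeyer (2026b) classifies those that respect the convex order on real risks with a finite $p$th moment.

In several dimensions, the closest results are the catalytic theorem of Fritz (2024) and the representation that Whitmeyer (2026a) derives from it. Both concern first-order dominance of bounded risks. I know of no counterpart for the multivariate convex order, the supermodular order, or higher multivariate orders. Large-sample comparisons for related orders appear in Aubrun and Nechita (2009), Mu, Pomatto, Strack and Tamuz (2021), and Farooq et al. (2024).

The plan of the proof of Theorem 3.2 is Whitmeyer's, and it builds on Mu et al. (2024). Smoothing a signed measure until it becomes positive goes back to Diamond and Essén (1978) and Ruzsa and Székely (1983). The geometric series in Theorem 4.2 is the latter authors' device. Testing an element of an ideal or module one point at a time has polynomial antecedents in Einsiedler, Mouat and Tuncel (2003) and Burgdorf, Scheiderer and Schweighofer (2012). What I add is the profile for a general order and the construction of background risk that replaces Fritz's theorem.

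## 2 Preliminaries: Orders and Tests

Let $\mathcal E$ be the set of random vectors in $\mathbb R^d$ with $\mathbb E e^{r|X|}<\infty$ for every $r$. Only laws matter. Unless I say otherwise, sums of risks are independent sums, and $X^{*n}$ is a sum of $n$ copies of $X$. Write
$$M_X(\tau)=\mathbb Ee^{\tau\cdot X},\qquad \Lambda_X=\log M_X,\qquad c_\gamma(X)=\partial^\gamma\Lambda_X(0).$$
The numbers $c_\gamma(X)$ are the cumulants of $X$. A smooth function is *tame* if it and each of its derivatives grow at most exponentially.

### 2.1 Derivative orders

Fix a nonempty finite set $\mathcal A\subset\mathbb N^d\setminus\{0\}$ of multi-indices and a closed, convex, pointed cone $K\subset\mathbb R^{\mathcal A}$. Write $Df=(\partial^\alpha f)_{\alpha\in\mathcal A}$, and call a tame $f$ *null* if $Df=0$.

**Definition 2.1.** Write $X\preceq Y$ if $\mathbb Ef(X)\le\mathbb Ef(Y)$ for every tame $f$ with $Df(x)\in K$ for all $x$. Call $X$ and $Y$ *matched* if $\mathbb Ef(X)=\mathbb Ef(Y)$ for every null $f$.

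Ordered risks are matched, because the negative of a null function is null. Here are the leading examples. In each, using only smooth utilities does not change the usual order (Denuit and Müller, 2002).

| Order | Restriction on $f$ | Matched risks have |
|---|---|---|
| First-order dominance | $\nabla f$ lies in a pointed cone | no constraint |
| Convex | $\nabla^2f$ is positive semidefinite | equal means |
| Supermodular | $\partial_i\partial_jf\ge0$ for $i\ne j$ | equal marginals |

Any finite list of sign restrictions on distinct partial derivatives also qualifies. So do the increasing convex and increasing concave orders.

Let $I=\mathcal A+\mathbb N^d$ be the set of multi-indices that lie above some element of $\mathcal A$.

**Lemma 2.2.** *Risks $X,Y\in\mathcal E$ are matched if and only if $c_\gamma(X)=c_\gamma(Y)$ for all $\gamma\notin I$.*

An *additive statistic* is a law-invariant map $\Phi:\mathcal E\to\mathbb R$ with $\Phi(X+Y)=\Phi(X)+\Phi(Y)$. It is *monotone* if $X\preceq Y$ implies $\Phi(X)\le\Phi(Y)$. It is *blind* if it gives the same value to any two matched risks. Blind statistics are monotone, since they are indifferent whenever the order has an opinion.

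### 2.2 Tests and profiles

Suppose $Df(x)=e^{t\cdot x}k$ for a fixed vector $k$. Then $x\mapsto f(x+z)-e^{t\cdot z}f(x)$ is null for each $z$. Adding $Z$ to two matched risks therefore multiplies their difference in expected utility by $M_Z(t)$. Background risk can never change this utility's verdict.

Because partial derivatives commute, $k$ must lie in the subspace
$$J_t=\left\{k\in\mathbb R^{\mathcal A}:\ t^{(\alpha\vee\beta)-\alpha}k_\alpha=t^{(\alpha\vee\beta)-\beta}k_\beta\ \text{ for all }\alpha,\beta\in\mathcal A\right\},$$
where $\vee$ is the coordinatewise maximum. If some $t^\alpha$ with $\alpha\in\mathcal A$ is nonzero, then $J_t$ is the line spanned by $(t^\alpha)_{\alpha\in\mathcal A}$. Otherwise it can be larger. The space of tests is
$$\Theta=\{(t,k):t\in\mathbb R^d,\ k\in K\cap J_t,\ \|k\|=1\}.$$
Its part with $|t|\le R$ is compact for every $R$.

**Lemma 2.3.** *For $k\in J_t$ there is a unique compactly supported distribution $L_{t,k}$, acting on smooth functions of $\tau\in\mathbb R^d$, such that*
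$$L_{t,k}(\tau^\alpha w)=k_\alpha w(t)\quad(\alpha\in\mathcal A,\ w\text{ smooth}),\qquad L_{t,k}(\tau^\gamma)=0\quad(\gamma\notin I).$$
*The function $f_{t,k}(x)=L_{t,k}(e^{\tau\cdot x})$ is tame and satisfies $Df_{t,k}(x)=e^{t\cdot x}k$.*

The *profile* of $X$ is the function $\kappa_X(t,k)=L_{t,k}\Lambda_X$ on $\Theta$. For first-order dominance, the tests are the pairs $(ak,k)$ with $a\in\mathbb R$, and the profile is $a^{-1}\log\mathbb Ee^{ak\cdot X}$. This is Whitmeyer's profile.

**Lemma 2.4.** *Profiles are continuous, and $\kappa_{X+Y}=\kappa_X+\kappa_Y$. If $X$ and $Y$ are matched, then $\Lambda_Y-\Lambda_X=\sum_{\alpha\in\mathcal A}\tau^\alpha a_\alpha(\tau)$ for some smooth $a=(a_\alpha)$. For any such $a$,*
$$\kappa_Y(t,k)-\kappa_X(t,k)=\langle k,a(t)\rangle. \tag{1}$$
*This number has the same sign as $\mathbb Ef_{t,k}(Y)-\mathbb Ef_{t,k}(X)$.*

In particular, when $k=c\,(t^\alpha)_\alpha$, the difference (1) is $c(\Lambda_Y(t)-\Lambda_X(t))$.

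## 3 The Main Results

### 3.1 Background risk

The tests are objections that background risk cannot remove. The first theorem says that, ties aside, they are the only ones.

**Theorem 3.1.** *Let $X,Y\in\mathcal E$. If $X+Z\preceq Y+Z$ for some $Z\in\mathcal E$, then $X$ and $Y$ are matched and $\kappa_X\le\kappa_Y$. Conversely, if $X$ and $Y$ are matched and $\kappa_X<\kappa_Y$ at every point of $\Theta$, then $X+Z\preceq Y+Z$ for some $Z\in\mathcal E$.*

The gap between the profiles need not be uniform. It may shrink arbitrarily fast as $|t|\to\infty$.

### 3.2 Representation theorem

**Theorem 3.2.** *An additive statistic $\Phi$ on $\mathcal E$ is monotone if and only if*
$$\Phi(X)=\Psi(X)+\int_\Theta\kappa_X(t,k)\,dm(t,k)$$
*for a blind additive statistic $\Psi$ and a finite, positive, compactly supported Borel measure $m$. The statistic $\Psi$ and the vector measure $\bar m(dt)=\int k\,m(dt,dk)$ are unique.*

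Thus a monotone additive statistic has two parts. One evaluates the features that the order holds fixed, such as means or marginals. The other is a weighted sum of tests.

### 3.3 Proof sketch

For matched risks, Taylor's formula writes the difference in expected utility as $\int\langle Df,\mu\rangle$ for a vector-valued kernel $\mu$. Dominance would follow if $\mu$ took values in the dual cone $K^*$. Give the background risk a density $g=e^{-V}$ whose slope $t=\nabla V$ changes very slowly. Then $\mu*g$ is close to $\hat\mu(t)g$, where $\hat\mu(t)=\int e^{t\cdot x}\mu(x)\,dx$.

The difficulty is that the tests constrain $\hat\mu(t)$ only along $J_t$, which is usually a single line. The remedy is that the kernel is not unique. Each identity between mixed partials supplies a correction that changes no expected utility, and at slope $t$ these corrections span exactly $J_t^\perp$. They can therefore repair every direction that the tests do not see. This proves Theorem 3.1.

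For Theorem 3.2, background risk cancels from an additive statistic. Hence a monotone one respects the profile order on matched pairs. The Hahn–Banach and Riesz theorems then produce $m$.

## 4 Which Comparisons Survive?

The first result identifies the comparisons on which all monotone additive statistics agree. They are the ones that background risk justifies after an arbitrarily rare perturbation.

**Theorem 4.1.** *There are matched risks $U_\varepsilon,U'_\varepsilon\in\mathcal E$, each equal to zero with probability $1-O(\varepsilon)$, such that the following are equivalent for all $X,Y\in\mathcal E$:*

1. *$\Phi(X)\le\Phi(Y)$ for every monotone additive statistic $\Phi$;*
2. *$X$ and $Y$ are matched and $\kappa_X\le\kappa_Y$;*
3. *for every $\varepsilon>0$ there is $Z\in\mathcal E$ with $X+U_\varepsilon+Z\preceq Y+U'_\varepsilon+Z$.*

Fewer objections survive when background risk may have heavier tails. Let $\mathcal M$ be the set of risks with all moments finite. On $\mathcal M$, read "tame" with polynomial growth in place of exponential growth. Let $K_0=K\cap J_0$. It consists of the $k\in K$ that vanish at every non-minimal element of $\mathcal A$. For $k\in K_0$, put
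$$C_k(X)=\sum_{\alpha\in\mathcal A}\frac{k_\alpha}{\alpha!}\,c_\alpha(X).$$

**Theorem 4.2.**

1. *If $X,Y\in\mathcal M$ are matched and $C_k(X)<C_k(Y)$ for every nonzero $k\in K_0$, then $X+Z\preceq Y+Z$ for some $Z\in\mathcal M$. The weak inequalities are necessary.*
2. *The monotone additive statistics on $\mathcal M$ are exactly the sums $\Psi+C_k$ with $\Psi$ blind and additive and $k\in K_0$.*

Part 1 extends the conclusion of Pomatto, Strack and Tamuz (2020) to every dimension and every derivative order. Their one-dimensional theorems need fewer moments.

## 5 Two Applications

### 5.1 Mean-preserving spreads

Write $\le_{\rm cx}$ for the convex order. For this order, ties can be resolved completely.

**Theorem 5.1.** *Let $X,Y\in\mathcal E$ and $\Delta=\Lambda_Y-\Lambda_X$. There is $Z\in\mathcal E$ with $X+Z\le_{\rm cx}Y+Z$ if and only if*

1. *$\Delta\ge0$;*
2. *the zero set of $\Delta$ is a linear subspace $T$; and*
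3. *at each point of $T$, the Hessian of $\Delta$ has kernel exactly $T$.*

When $T=\{0\}$, this asks for equal means, a strictly larger covariance matrix, and a strictly larger moment generating function away from the origin.

**Corollary 5.2.** *If $X,Y\in\mathcal E$ and $t\cdot X\le_{\rm cx}t\cdot Y$ for every $t\in\mathbb R^d$, then $X+Z\le_{\rm cx}Y+Z$ for some $Z\in\mathcal E$.*

So the gap between one-dimensional and multivariate convex dominance never withstands background risk. For bounded risks, one further strict inequality lets repetition do the same work.

**Theorem 5.3.** *Let $X,Y$ be bounded with equal means. Suppose that $\operatorname{Cov}Y-\operatorname{Cov}X$ is positive definite, that $\Lambda_X<\Lambda_Y$ away from the origin, and that the support of $X$ lies in the interior of the convex hull of the support of $Y$. Then $X^{*n}\le_{\rm cx}Y^{*n}$ for all sufficiently large $n$.*

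These results classify additive measures of dispersion on three domains. Write $\bar X=X-\mathbb EX$ and consider
$$\Phi(X)=\ell(\mathbb EX)+\operatorname{tr}(\Gamma\operatorname{Cov}X)+\int_{t\ne0}\frac{\Lambda_{\bar X}(t)}{|t|^2}\,\nu(dt)+\int_{|u|=1}\operatorname{ess\,sup}(u\cdot\bar X)\,\zeta(du). \tag{2}$$
Here $\ell:\mathbb R^d\to\mathbb R$ is additive, $\Gamma$ is positive semidefinite, and $\nu,\zeta$ are positive measures.

**Corollary 5.4.** *The additive statistics that are monotone in the convex order are exactly those of the form (2), where:*

1. *on bounded risks, $\zeta$ is finite and $\int(1+|t|)^{-1}d\nu<\infty$;*
2. *on $\mathcal E$, $\zeta=0$ and $\nu$ is finite with bounded support;*
3. *on $L^p$ with $1\le p<\infty$, $\nu=\zeta=0$, and also $\Gamma=0$ if $p<2$.*

Part 3 extends the two-moment theorem of Whitmeyer (2026b) to vector risks.

### 5.2 Interdependence

Let $d\ge2$, and write $\le_{\rm sm}$ for the supermodular order. For $i\ne j$, define the *entropic covariance*
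$$H^X_{ij}(a,b)=\frac{\Lambda_X(ae_i+be_j)-\Lambda_X(ae_i)-\Lambda_X(be_j)}{ab},$$
extended by continuity to $ab=0$. At the origin it is the ordinary covariance. Say that $Y$ is *more concordant* than $X$ if $\mathbb P(X\le x)\le\mathbb P(Y\le x)$ and $\mathbb P(X>x)\le\mathbb P(Y>x)$ for all $x$, with vectors compared coordinatewise.

**Corollary 5.5.** *Let $X$ and $Y$ have the same marginals.*

1. *On $\mathcal E$, every supermodular-monotone additive statistic ranks $Y$ weakly above $X$ if and only if $H^X_{ij}\le H^Y_{ij}$ for all $i\neq j$ and $\Lambda_X\le\Lambda_Y$ on $\mathbb R^d_+\cup\mathbb R^d_-$.*
2. *If $X,Y\in\mathcal E$, $Y$ is more concordant than $X$, and no pair of coordinates has the same joint law under both, then $X+Z\le_{\rm sm}Y+Z$ for some $Z\in\mathcal E$.*
3. *If $X,Y\in\mathcal M$ and every covariance between distinct coordinates is strictly larger under $Y$, then $X+Z\le_{\rm sm}Y+Z$ for some $Z\in\mathcal M$.*

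Theorem 4.2 also characterizes covariance. On $\mathcal M$, every additive statistic that increases with interdependence is a function of the marginals plus a nonnegative combination of covariances.

## Appendix A: Omitted Proofs

### A.1 Proofs of Lemmas 2.2–2.4

Fix an integer $N$ at least as large as every entry of every $\alpha\in\mathcal A$, and let $B=\{0,\dots,N\}^d$. For $\beta\in B$, let $\xi^\beta$ be a random diagonal matrix with independent entries. Its $i$th entry is $0$ if $\beta_i<N$, and has density $N(1-s)^{N-1}$ on $[0,1]$ if $\beta_i=N$. Put $A_\beta u(x)=\mathbb E[(\partial^\beta u)(\xi^\beta x)]$. Taylor's formula in each coordinate gives
$$u(x)=\sum_{\beta\in B}\frac{x^\beta}{\beta!}A_\beta u(x). \tag{A1}$$
I use two facts about this expansion.

- **(a)** For $u=x^\gamma$, only the term with $\beta_i=\min\{\gamma_i,N\}$ for all $i$ is nonzero. This $\beta$ lies in $I$ exactly when $\gamma$ does.
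- **(b)** If $u$ is tame and $\beta\notin I$, then the term indexed by $\beta$ is null. Indeed, each $\alpha\in\mathcal A$ has a coordinate with $\beta_i<\alpha_i\le N$, and the term is a monomial of degree $\beta_i$ in $x_i$.

Given $X,Y\in\mathcal E$, define signed measures $\sigma_\beta$ by
$$\int w\,d\sigma_\beta=\frac1{\beta!}\mathbb E\left[Y^\beta w(\xi^\beta Y)-X^\beta w(\xi^\beta X)\right].$$
They have all exponential moments, and for tame $u$,
$$\mathbb Eu(Y)-\mathbb Eu(X)=\sum_{\beta\in B}\int\partial^\beta u\,d\sigma_\beta. \tag{A2}$$

*Proof of Lemma 2.2.* The complement of $I$ is a lower set, so the cumulants agree on it exactly when the moments do. The monomials $x^\gamma$ with $\gamma\notin I$ are null, which gives necessity.

Conversely, suppose these moments agree, and let $\beta\in B\setminus I$. By (a), $\int\partial^\beta u\,d\sigma_\beta=0$ for every polynomial $u$. All moments of $\sigma_\beta$ therefore vanish. Its Laplace transform is entire, so $\sigma_\beta=0$. The remaining terms of (A2) vanish when $u$ is null. ∎

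*Proof of Lemma 2.3.* For each $\beta\in B\cap I$, choose $\alpha(\beta)\in\mathcal A$ with $\alpha(\beta)\le\beta$. Since $k\in J_t$, the number $t^{\beta-\alpha(\beta)}k_{\alpha(\beta)}$ does not depend on the choice. Set
$$L_{t,k}u=\sum_{\beta\in B\cap I}\frac{t^{\beta-\alpha(\beta)}k_{\alpha(\beta)}}{\beta!}A_\beta u(t). \tag{A3}$$
By (a), this sends $\tau^\gamma$ to $k_\alpha t^{\gamma-\alpha}$ when $\gamma\ge\alpha\in\mathcal A$, and to $0$ when $\gamma\notin I$. Polynomials are dense in $C^\infty(\mathbb R^d)$, which gives the stated identities and uniqueness. Formula (A3) shows that $f_{t,k}$ is tame. Finally, $\partial^\alpha f_{t,k}(x)=L_{t,k}(\tau^\alpha e^{\tau\cdot x})=k_\alpha e^{t\cdot x}$. ∎

Let $G$ be a standard Gaussian vector, with density $\varphi$.

**Lemma A.1.** *If $X,Y\in\mathcal E$ are matched, there is $\mu:\mathbb R^d\to\mathbb R^{\mathcal A}$ with $\int e^{r|x|}|\mu|<\infty$ for all $r$ such that, for every tame $f$,*
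$$\mathbb Ef(Y+G)-\mathbb Ef(X+G)=\int\langle Df,\mu\rangle\,dx.$$

*Proof.* Apply (A2) to $u=f*\varphi$. The terms with $\beta\notin I$ vanish by (b). In the others, integrate by parts to move $\beta-\alpha(\beta)$ derivatives from $f$ to $\varphi$. This gives the formula with
$$\mu_\alpha=\sum_{\beta:\,\alpha(\beta)=\alpha}\sigma_\beta*(-\partial)^{\beta-\alpha}\varphi.\qquad∎$$

*Proof of Lemma 2.4.* Continuity and additivity follow from (A3). For matched risks, Lemma A.1 with $f(x)=e^{\tau\cdot x}$ gives
$$M_Y-M_X=M_G^{-1}\sum_\alpha\tau^\alpha\hat\mu_\alpha.$$
Also, $\Lambda_Y-\Lambda_X$ equals $M_Y-M_X$ divided by the smooth positive function $\int_0^1M_X^{1-s}M_Y^s\,ds$. So $a$ exists, and Lemma 2.3 gives (1). Since $\mathbb Ef_{t,k}(X)=L_{t,k}M_X$, both differences in the lemma are positive multiples of $\langle k,\hat\mu(t)\rangle$. ∎

### A.2 Proof of Theorem 3.1

Suppose $X+Z\preceq Y+Z$. These sums are matched, so $X$ and $Y$ are matched by Lemma 2.2 and the additivity of cumulants. For $(t,k)\in\Theta$, the function $Df_{t,k}$ takes values in $K$. Lemma 2.4 gives $\kappa_{X+Z}\le\kappa_{Y+Z}$, and $\kappa_Z$ cancels.

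For the converse, take $\mu$ from Lemma A.1. By the proof of Lemma 2.4, the hypothesis says that $\langle k,\hat\mu(t)\rangle>0$ on $\Theta$. Let $(\mathbf e_\alpha)$ be the standard basis of $\mathbb R^{\mathcal A}$. For $\alpha,\beta\in\mathcal A$, put
$$s_{\alpha\beta}(t)=t^{(\alpha\vee\beta)-\alpha}\mathbf e_\alpha-t^{(\alpha\vee\beta)-\beta}\mathbf e_\beta.$$
These vectors span $J_t^\perp$. If $f$ is tame, and $w$ and its derivatives up to order $Nd$ decay faster than every exponential, then integration by parts gives
$$\int\langle Df,s_{\alpha\beta}(-\partial)w\rangle=\int\left(\partial^{\alpha\vee\beta}f-\partial^{\alpha\vee\beta}f\right)w=0. \tag{A4}$$

**Claim A.2.** *There are smooth functions $\lambda_{\alpha\beta}$ such that, for every $t$,*
$$P(t):=\hat\mu(t)+\sum_{\alpha,\beta}\lambda_{\alpha\beta}(t)s_{\alpha\beta}(t)\in\operatorname{int}K^*.$$

*Proof.* The interior of $K^*$ is nonempty because $K$ is pointed. Suppose it misses the affine space $\hat\mu(t)+J_t^\perp$. Separation gives $k\ne0$ that is nonnegative on $K^*$ and nonpositive on the affine space. Then $k\in K\cap J_t$ and $\langle k,\hat\mu(t)\rangle\le0$, a contradiction.

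So suitable constants $\lambda_{\alpha\beta}$ exist at each $t$, and they also work nearby. Glue them with a smooth partition of unity, using the convexity of $\operatorname{int}K^*$. ∎

I next build the background risk. Choose a smooth convex $\psi\geq0$ that vanishes on the unit ball, equals $|x|-2$ for $|x|\ge3$, and satisfies $|\nabla\psi|\le1$. For radii $R_1\ge1$ and $R_{j+1}\ge2R_j$, to be chosen, set
$$V(x)=\sum_{j\ge1}R_j\psi(x/R_j),\qquad g=\frac{e^{-V}}{\int e^{-V}}.$$
The sum is locally finite. The function $V$ is convex and grows superlinearly, so $g$ decays faster than every exponential.

Let $S_1=\{|x|<R_2\}$, and let $S_j=\{R_j\le|x|<R_{j+1}\}$ for $j\ge2$. On $S_j$ we have $|\nabla V|\le j$. Derivatives of the $i$th summand of orders $2$ through $Nd+1$ are bounded by $C/\max\{R_i,|x|\}$, where $C$ depends only on $\psi,N,d$. Within distance $R_j/2$ of $S_j$, only the first $j+1$ summands are nonzero. On that set, the same derivatives of $V$ are therefore bounded by
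$$\varepsilon_j=2C(j+1)/R_j.$$

Define
$$h=\mu*g+\sum_{\alpha,\beta}s_{\alpha\beta}(-\partial)\big[\lambda_{\alpha\beta}(\nabla V)\,g\big].$$

**Claim A.3.** *On $S_j$, $|h/g-P(\nabla V)|$ is bounded by a quantity that depends on the radii only through $R_j$ and tends to zero as $R_j\to\infty$.*

*Proof.* Fix $x\in S_j$ and put $t=\nabla V(x)$. Write
$$g(x-y)/g(x)=e^{t\cdot y-b(y)},\qquad b(y)=V(x-y)-V(x)+t\cdot y.$$
Convexity gives $b\ge0$ everywhere, and $b(y)\le d\varepsilon_j|y|^2$ for $|y|\le R_j/2$. Hence
$$\left|\frac{\mu*g(x)}{g(x)}-\hat\mu(t)\right|\le d\varepsilon_j\int|y|^2e^{j|y|}|\mu|+\int_{|y|>R_j/2}e^{j|y|}|\mu|.$$

For the correction terms, let $\lambda$ be one of the $\lambda_{\alpha\beta}$ and let $|\gamma|\le Nd$. The product rule writes $g^{-1}(-\partial)^\gamma[\lambda(\nabla V)g]$ as $\lambda(t)t^\gamma$ plus finitely many products. Each product contains at least one derivative of $V$ of order two or more. Its other factors are entries of $t$ and a derivative of $\lambda$ at $t$, and $|t|\le j$. When $\varepsilon_j\le1$, these products total at most $C_j\varepsilon_j$, with $C_j$ independent of the radii. ∎

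The set $P(\{|t|\le j\})$ is a compact subset of $\operatorname{int}K^*$. We can thus choose $R_1,R_2,\dots$ in turn so that $h(x)\in K^*$ for every $x$.

The product-rule calculation also bounds each $\lambda_{\alpha\beta}(\nabla V)g$, with its derivatives up to order $Nd$, by $C'_jg$ on $S_j$. The constant $C'_j$ is independent of the radii. Choose $R_j\ge C'_j$ as well. These functions are then bounded by $(R_1+|x|)g$, so (A4) applies to them.

Let $Z$ be the sum of $G$ and a risk with density $g$, so that $Z\in\mathcal E$. If $f$ is tame and $Df$ takes values in $K$, then Lemma A.1 and (A4) give
$$\mathbb Ef(Y+Z)-\mathbb Ef(X+Z)=\int\langle Df,\mu*g\rangle=\int\langle Df,h\rangle\ge0.\qquad∎$$

### A.3 Proof of Theorem 3.2

I first show that matched pairs can have arbitrarily large differences in profile.

**Lemma A.4.** *Let $v\in\mathbb R^{\mathcal A}$, and let $\omega$ be a finite positive measure with all exponential moments. There are matched $U,U'\in\mathcal E$ with*
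$$\kappa_{U'}(t,k)-\kappa_U(t,k)=\langle k,v\rangle\,e^{|t|^2/2}\,\hat\omega(t).$$
*For any $b\in C(\Theta)$, one can choose $v$ and $\omega$ so that this exceeds $b$ everywhere.*

*Proof.* Let $p(\tau)=\sum v_\alpha\tau^\alpha$ and $\rho=\omega*p(-\partial)\varphi$. Then $\int\rho=0$. Let $U'$ and $U$ be compound Poisson risks with jump intensities $\rho_+$ and $\rho_-$. They belong to $\mathcal E$, and
$$\Lambda_{U'}(\tau)-\Lambda_U(\tau)=p(\tau)e^{|\tau|^2/2}\hat\omega(\tau).$$Lemma 2.2 shows that they are matched, and (1) gives the formula.

For the last assertion, choose $v\in\operatorname{int}K^*$ with $\langle k,v\rangle\ge1$ for all unit $k\in K$. Let $b_j\ge0$ bound $b$ on $\{|t|\le j+1\}$. Let $\varsigma_r$ be the uniform probability measure on the sphere of radius $r$, and put
$$\omega=(b_1+1)\delta_0+\sum_{j\ge2}e^{-(j-1)r_j}\varsigma_{r_j},\qquad r_j\ge j.$$
This measure has all exponential moments. For $|t|\ge j$, a spherical cap gives $\hat\varsigma_r(t)\ge\eta_je^{(j-1/2)r}$, with $\eta_j>0$ independent of $r$. Choose $r_j$ so that $\eta_je^{r_j/2}>b_j$. ∎

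Let $\Phi$ be a monotone additive statistic.

**Claim A.5.** *If $X,Y$ are matched and $\kappa_X\le\kappa_Y$, then $\Phi(X)\le\Phi(Y)$.*

*Proof.* Take $U,U'$ from Lemma A.4 with $b=0$. Theorem 3.1 applies to $X^{*n}+U$ and $Y^{*n}+U'$. Cancelling the background risk gives $n\Phi(X)+\Phi(U)\le n\Phi(Y)+\Phi(U')$. Divide by $n$ and let $n\to\infty$. ∎

For $b\in C(\Theta)$, define
$$\pi(b)=\inf\left\{\frac{\Phi(Y)-\Phi(X)}n:\ n\ge1,\ X,Y\text{ matched},\ \kappa_Y-\kappa_X\ge nb\right\}.$$
Lemma A.4 gives $\pi<\infty$, and Claim A.5 gives $\pi(0)=0$. Taking independent sums shows that $\pi$ is subadditive, hence finite, and homogeneous under positive rationals. It is also increasing. For real $r>0$ and positive rationals $q,\epsilon$ with $|r-q|\le\epsilon$, we get $\pi(rb)\le q\pi(b)+\epsilon\pi(|b|)$. Thus $\pi(rb)\le r\pi(b)$, and the same inequality for $1/r$ gives equality.

By the Hahn–Banach theorem, there is a linear functional $F\le\pi$ on $C(\Theta)$. It is positive because $\pi(b)\le0$ for $b\le0$. Applying $F\le\pi$ to a matched pair in both orders gives
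$$F(\kappa_Y-\kappa_X)=\Phi(Y)-\Phi(X).$$

The Riesz theorem represents $F$ on compactly supported functions by a positive Radon measure $m$. Let $b\ge0$ be continuous, and let $0\le\chi_R\le1$ be a compactly supported cutoff equal to one on $\{|t|\le R\}$. Then
$$0\le F(b)-F(b\chi_R)\le F(b|t|)/R.$$
So $F(b)=\int b\,dm$ for every continuous $b$. Since every continuous function is integrable, $m$ charges only finitely many of the sets $\{j\le|t|<j+1\}$. It therefore has compact support. The statistic $\Psi(X)=\Phi(X)-\int\kappa_X\,dm$ is additive and blind.

The converse follows from the first part of Theorem 3.1. For uniqueness, use Lemma A.4 with $v=\mathbf e_\alpha$ and $\omega=\delta_z$. It shows that $\Phi$ determines $\int e^{z\cdot t+|t|^2/2}\,\bar m_\alpha(dt)$ for every $z$, and hence determines $\bar m$. By (A3), $\int\kappa_X\,dm$ depends only on $\bar m$, so $\Psi$ is determined too. ∎

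### A.4 Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* Take $U_\varepsilon,U'_\varepsilon$ from Lemma A.4, with a fixed $v\in\operatorname{int}K^*$ and $\omega=\varepsilon\delta_0$. Their jump intensities have mass $O(\varepsilon)$. Their profiles differ by $\varepsilon$ times a strictly positive function.

Theorem 3.1 and Lemma 2.2 now give the equivalence of 2 and 3. Claim A.5 shows that 2 implies 1. For the converse, apply 1 to the statistics $\pm c_\gamma$ with $\gamma\notin I$, and to each coordinate of the profile. ∎

*Proof of Theorem 4.2.* The proofs of Lemma A.1 and (A4) apply on $\mathcal M$, with polynomial weights in place of exponential ones.

For $k\in K_0$, the polynomial $f=\sum k_\alpha x^\alpha/\alpha!$ satisfies $Df=k$. Every multi-index strictly below a minimal element of $\mathcal A$ lies outside $I$. Hence, for matched risks,
$$C_k(Y)-C_k(X)=\mathbb Ef(Y)-\mathbb Ef(X)=\Big\langle k,\int\mu\Big\rangle.$$
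The second equality holds because $f(\cdot+z)-f$ is null. This proves that $C_k$ is monotone and that the weak inequalities are necessary.

Under the strict inequalities, the separation argument of Claim A.2 gives constants $\lambda_{\alpha\beta}$ with
$$P_0:=\int\mu+\sum\lambda_{\alpha\beta}s_{\alpha\beta}(0)\in\operatorname{int}K^*.$$
Given $R$, let $\eta=\int_{|y|>R}|\mu|$. Let $\varrho$ be the probability measure proportional to $|\mu|$ on $\{|y|>R\}$, or $\delta_0$ if $\eta=0$. For $0<\varepsilon\le1$, let $g_0$ be the density proportional to $\exp(-\varepsilon\sqrt{1+|x|^2})$, and set
$$g=\sum_{j\ge0}2^{-j-1}g_0*\varrho^{*j}.$$
This density has all moments and satisfies $\varrho*g\le2g$. It inherits two bounds from $g_0$:
$$|g(x-y)-g(x)|\le(e^{\varepsilon R}-1)g(x)\quad(|y|\le R),\qquad|\partial^\gamma g|\le C\varepsilon g\quad(1\le|\gamma|\le Nd).$$
Therefore $h=\mu*g+\sum\lambda_{\alpha\beta}s_{\alpha\beta}(-\partial)g$ satisfies
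$$|h/g-P_0|\le(e^{\varepsilon R}-1)\int|\mu|+3\eta+C'\varepsilon.$$
Choose $R$ large and then $\varepsilon$ small. Then $h$ takes values in $K^*$, and part 1 follows as in Theorem 3.1.

For part 2, repeat Claim A.5 and the Hahn–Banach argument on the compact set $\{k\in K_0:\|k\|=1\}$, with profile $k\mapsto C_k(X)$. Lemma A.4 supplies the required pairs, since $\kappa_X(0,k)=C_k(X)$ on $\mathcal E$. The profile is linear in $k$, so the representing measure can be replaced by the vector $\int k\,dm\in K_0$. ∎

### A.5 Proofs for §5.1

*Proof of Theorem 5.1.* Suppose $X+Z\le_{\rm cx}Y+Z$. The theorem of Strassen (1965) says that convex-ordered laws admit a martingale coupling. So there are jointly distributed $W,\xi$ with $\mathbb E[\xi\mid W]=0$, where $W$ has the law of $X+Z$ and the pointwise sum $W+\xi$ has the law of $Y+Z$. Then
$$M_Z(t)\big(M_Y(t)-M_X(t)\big)=\mathbb E\left[e^{t\cdot W}\big(e^{t\cdot\xi}-1-t\cdot\xi\big)\right].$$
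This is nonnegative and vanishes exactly on the subspace $T=\{t:t\cdot\xi=0\text{ a.s.}\}$. At $t\in T$, its Hessian is $\mathbb E[e^{t\cdot W}\xi\xi^\top]$, whose kernel is $T$. Since $\Delta$ is this function times a smooth positive one, conditions 1–3 hold.

Conversely, rotate coordinates so that $T=\{t_1=\dots=t_q=0\}$. If $q=0$, the laws coincide. Otherwise, use the derivative order that requires the Hessian of $f$ in the first $q$ coordinates to be positive semidefinite. Dominance in this order implies convex dominance.

Both $\Delta$ and its gradient vanish on $T$, so $X$ and $Y$ are matched by Lemma 2.2. For $t\notin T$, the difference (1) is a positive multiple of $\Delta(t)$. For $t\in T$, it is $\frac12\sum_{i,j\le q}k_{ij}\partial_i\partial_j\Delta(t)$, with $k$ a nonzero positive semidefinite matrix. Both are strictly positive, and Theorem 3.1 applies. ∎

*Proof of Corollary 5.2.* The means agree and $\operatorname{Cov}Y-\operatorname{Cov}X$ is positive semidefinite. Let $T$ be its kernel. Two convex-ordered real laws that agree on a strictly convex function are equal, by Strassen's theorem. Thus $t\cdot X$ and $t\cdot Y$ have the same law for $t\in T$, and $\Delta(t)>0$ for $t\notin T$.

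It remains to check the Hessian. Fix $t\in T$ and $v\notin T$, and define the signed measure
$$\sigma(dr)=\mathbb E[(v\cdot Y)^2;\,t\cdot Y\in dr]-\mathbb E[(v\cdot X)^2;\,t\cdot X\in dr].$$
Let $\phi$ be smooth and convex, with $\phi''$ compactly supported. The function
$$\varepsilon\mapsto\mathbb E\phi((t+\varepsilon v)\cdot Y)-\mathbb E\phi((t+\varepsilon v)\cdot X)$$
is nonnegative and vanishes at zero. Its second derivative there, $\int\phi''\,d\sigma$, is therefore nonnegative. Hence $\sigma\ge0$. Its total mass is positive because $v\notin T$.

The second derivative of $M_Y-M_X$ at $t$ in the direction $v$ is thus $\int e^r\sigma(dr)>0$. This gives condition 3 of Theorem 5.1. ∎

*Proof of Theorem 5.3.* Center the risks, and put $X_n=X^{*n}/\sqrt n$ and $Y_n=Y^{*n}/\sqrt n$. Suppose the conclusion fails for infinitely many $n$, witnessed by convex functions $f_n:\mathbb R^d\to\mathbb R$. Subtracting affine functions and rescaling, assume
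$$f_n\ge0=f_n(0),\qquad\mathbb Ef_n(Y_n)<\mathbb Ef_n(X_n)=1.$$
If $u$ is a subgradient of $f_n$ at $s$, then $f_n\ge f_n(s)$ on the half-space $\{y:u\cdot y\ge u\cdot s\}$. Hence
$$f_n(s)\,\inf_{|u|=1}\mathbb P(u\cdot Y_n\ge u\cdot s)\le1. \tag{A5}$$

Choose a compact neighborhood $Q$ of the convex hull of the support of $X$, inside the interior of that of $Y$. The map $\nabla\Lambda_Y$ is a homeomorphism onto this interior. So for $s\in\sqrt nQ$, there is $t$ in a fixed ball with $\nabla\Lambda_Y(t)=s/\sqrt n$. Below, $c$ and $C$ are positive constants independent of $n$ and $s$.

Tilt each copy of $Y$ by $e^{t\cdot Y}$. Under the tilted law, $Y_n-s$ is centered, with uniformly bounded fourth moments and uniformly positive definite covariance. By Hölder's and Chebyshev's inequalities, the event $\{u\cdot(Y_n-s)\ge0,\ |Y_n-s|\le C\}$ has tilted probability at least $c$ for every unit $u$. Undoing the tilt and using (A5),
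$$f_n(s)\le C\exp\left(\sqrt n\,t\cdot s-n\Lambda_Y(t)+C\sqrt n|t|\right).$$

The point $\sqrt n\,t$ is critical for $z\mapsto z\cdot s-n\Lambda_Y(z/\sqrt n)$, and this function has bounded Hessian. Rounding to a nearest $z\in\mathbb Z^d$ therefore gives
$$f_n(s)\le C\exp\left(z\cdot s-n\Lambda_Y(z/\sqrt n)+C|z|\right). \tag{A6}$$
Here $|z|\le C\sqrt n$, and $1+|z|$ is comparable to $1+|s|$.

On any fixed ball, the hypotheses give $\Lambda_Y(\tau)-\Lambda_X(\tau)\ge c|\tau|^2$. Summing (A6) over the possible $z$ and taking expectations,
$$\mathbb E[f_n(X_n);\,|X_n|>R]\le C\sum_{z\in\mathbb Z^d,\ |z|\ge cR-1}e^{-c|z|^2+C|z|}.$$
This tends to zero as $R\to\infty$, uniformly in $n$.

By (A6), the $f_n$ are eventually uniformly bounded on each ball. A subsequence thus converges locally uniformly to a convex $f\ge0$ with $f(0)=0$. Let $G_X,G_Y$ be centered Gaussians with the covariances of $X,Y$. The central limit theorem and the tail bound give $\mathbb Ef(G_X)\ge1\ge\mathbb Ef(G_Y)$.

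Choose $\theta\in(0,1)$ with $\theta^2\operatorname{Cov}Y-\operatorname{Cov}X$ positive semidefinite. Jensen's inequality and convexity give
$$1\le\mathbb Ef(G_X)\le\mathbb Ef(\theta G_Y)\le\theta\,\mathbb Ef(G_Y)\le\theta,$$
a contradiction. ∎

*Proof of Corollary 5.4.* Each term of (2) is additive and monotone, and is finite under the stated conditions. I prove necessity. On each domain, a blind additive statistic is an additive function of the mean.

*Part 2.* Identify $\mathbb R^{\mathcal A}$ with the symmetric matrices, with the Frobenius norm. Checking on monomials gives $\kappa_X(t,k)=\Lambda_{\bar X}(t)/|t|^2$ for $t\ne0$, and $\kappa_X(0,k)=\frac12\operatorname{tr}(k\operatorname{Cov}X)$. Apply Theorem 3.2.

*Part 1.* On the compact space $[0,\infty]\times\{|u|=1\}$, use the profile $(1+r)r^{-2}\Lambda_{\bar X}(ru)$. Its values at $r=0$ and $r=\infty$ are $\frac12\operatorname{Var}(u\cdot X)$ and $\operatorname{ess\,sup}(u\cdot\bar X)$. It is continuous, by Taylor's theorem at zero and Dini's theorem at infinity. For equal means, strict dominance of these profiles is the hypothesis of Theorem 5.3.

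Let $U$ be uniform on the unit ball. Its profile is strictly positive. If $X$ and $Y$ have equal means and weakly ordered profiles, then Theorem 5.3 applies to $X^{*j}$ and $Y^{*j}+U$. Hence $j\Phi(X)\le j\Phi(Y)+\Phi(U)$ for every $j$, which is the analog of Claim A.5. Multiples of the profile of $U$ dominate every continuous function, so the Hahn–Banach argument of A.3 applies. Splitting the measure among $r=0$, $0<r<\infty$, and $r=\infty$ gives (2).

*Part 3.* It suffices to treat centered risks, on which $\Phi\ge0$. By Theorem 4.2, there is $\Gamma$ with $\Phi(X)=\mathbb E[X^\top\Gamma X]$ for bounded centered $X$.

Suppose centered risks $W_n$ satisfy $\sum\|W_n\|_p<\infty$. Their independent sum $W$ lies in $L^p$ and dominates each partial sum, so $\sum\Phi(W_n)\le\Phi(W)<\infty$. Passing to subsequences shows that $\Phi(W_n)\to0$ whenever centered $W_n\to0$ in $L^p$.

Now let $X\in L^p$ be centered. Let $X_n$ be its conditional expectations along increasing finite partitions, with $X_n\to X$ in $L^p$. Fix $\eta\in(0,1)$, and let $W_n,W_n'$ be independent, with the laws of $X_n/(1-\eta)$ and of the pointwise difference $(X-X_n)/\eta$. For convex $f$,
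$$\mathbb Ef(X)\le(1-\eta)\mathbb Ef(W_n)+\eta\,\mathbb Ef(W'_n)\le\mathbb Ef(W_n+W'_n).$$
Therefore
$$\mathbb E[X_n^\top\Gamma X_n]\le\Phi(X)\le(1-\eta)^{-2}\,\mathbb E[X_n^\top\Gamma X_n]+o(1).$$
Letting $n\to\infty$ and then $\eta\to0$ gives $\Phi(X)=\mathbb E[X^\top\Gamma X]$. If $p<2$, finiteness forces $\Gamma=0$. ∎

### A.6 Proof of Corollary 5.5

Here $\mathcal A=\{e_i+e_j:i<j\}$, and $K$ is the nonnegative orthant. Put $\Delta=\Lambda_Y-\Lambda_X$. There are three kinds of test.

- If $t$ has at least two nonzero entries, then $k=c\,(t_it_j)_{i<j}$ and the difference (1) is $c\Delta(t)$. For $k\ge0$, either $c>0$ and $t\in\mathbb R^d_+\cup\mathbb R^d_-$, or $c<0$ and $t$ has exactly two nonzero entries, of opposite signs.
- If $t=ae_i$ with $a\ne0$, then $k$ is supported on the pairs that contain $i$. The difference is $\sum_jk_{ij}\big(H^Y_{ij}(a,0)-H^X_{ij}(a,0)\big)$.
- If $t=0$, the difference is $\sum_{i<j}k_{ij}\big(H^Y_{ij}(0,0)-H^X_{ij}(0,0)\big)$.

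Part 1 now follows from Theorem 4.1, and part 3 from Theorem 4.2.

For part 2, let $F^X_{ij}$ be the distribution function of $(X_i,X_j)$. With equal marginals, Hoeffding's covariance identity shows that $H^Y_{ij}(a,b)-H^X_{ij}(a,b)$ is a positive multiple of
$$\iint e^{ax+by}\big(F^Y_{ij}-F^X_{ij}\big)(x,y)\,dx\,dy.$$
This is strictly positive, since the integrand is nonnegative and the bivariate laws differ.

If $t\ge0$ has support $S$ with $|S|\ge2$, then
$$M_X(t)=\prod_{i\in S}t_i\int_{\mathbb R^S}e^{t\cdot x}\,\mathbb P(X_S>x)\,dx.$$
Concordance gives $\Delta(t)>0$, because $X_S$ and $Y_S$ have different laws. Lower orthants give the same conclusion for $t\le0$. Every test is passed strictly, and Theorem 3.1 applies. ∎
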